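\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}
\newcommand{\rr}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\al}{{\bm\alpha}}
\newcommand{\be}{{\bm\beta}}
\newcommand{\ga}{{\bm\gamma}}
\newcommand{\ka}{{\bm\kappa}}
\newcommand{\et}{{\bm\eta}}
\newcommand{\ba}{{\bm a}}
\newcommand{\one}{{\bm 1}}
\newcommand{\E}{{\bm E}}
\newcommand{\Q}{{\bm Q}}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\cb}{\overline\chi_+}
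\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Heat conservation between quantum reservoirs\\ without ultraviolet regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.}
We study the translation symmetry of the large-time cumulant generating function of heat in the Two-Time Measurement picture. Andrieux \emph{et al.} claimed it for every bounded interaction. Benoist, Panati and Pautrat proved it on a bounded set, under an ultraviolet condition that depends on the temperatures. We show that this condition can be dropped, and all translations allowed, once the reservoir Hamiltonians are conjugated by an explicit unitary arbitrarily close to the identity. The dynamics is unchanged, and so is the large-time generating function wherever the earlier theorem applies. Without this dressing we identify the optimal range of the symmetry, and show that outside it the symmetry can fail although the generating function is finite. Finally, gradual switching of the interaction can restore the symmetry for all bounded interactions if and only if it lasts much longer than the logarithm of the duration of the experiment.}

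\tableofcontents

\section{Introduction}

We begin with an informal account for two reservoirs. They have Hamiltonians $H_1,H_2$, are prepared at inverse temperatures $\beta_1,\beta_2$, and are coupled during a time $t$ by a bounded interaction $V$. In the Two-Time Measurement picture, the heat $Q_j$ is the difference between the outcomes of measurements of $H_j$ made after and before the coupling. Its large deviations are studied through
\[
\cb(\alpha_1,\alpha_2)=\limsup_{t\to\infty}\frac1t\log\mathbb E_t\big(e^{-\alpha_1Q_1-\alpha_2Q_2}\big).
\]
Time-reversal invariance gives the Evans--Searles symmetry $\cb(\alpha_1,\alpha_2)=\cb(\beta_1-\alpha_1,\beta_2-\alpha_2)$. Conservation of heat should give the translation symmetry
\begin{equation}\label{eq:intro}
\cb(\alpha_1+\theta,\alpha_2+\theta)=\cb(\alpha_1,\alpha_2).
\end{equation}
The two together yield the Onsager relations and the fluctuation relation for the current,
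\begin{equation}\label{eq:current}
\cb(x,0)=\cb(\beta_1-\beta_2-x,0).
\end{equation}

Andrieux, Gaspard, Monnai and Tasaki \cite{AGMT} asserted \eqref{eq:intro} for every bounded $V$ for which the large-time limit exists. Classically this is immediate, since $|Q_1+Q_2|\le2\|V\|$. In the quantum case $Q_1+Q_2$ has exponential tails if $V$ is ultraviolet regular \cite{BJPPP}, but can have heavy tails otherwise \cite{BPR}. Benoist, Panati and Pautrat located the gap in \cite{AGMT} and proved \eqref{eq:intro} on a rectangle centered at the origin \cite[Theorem 3.6]{BPP}. They assume that
\[
V_\al=e^{\frac12(\alpha_1H_1+\alpha_2H_2)}\,V\,e^{-\frac12(\alpha_1H_1+\alpha_2H_2)}
\]
is bounded on that rectangle and on its translate by $\be=(\beta_1,\beta_2)$. Alternatively, they assume boundedness along a whole strip in the direction $(1,1)$ \cite[Theorem 3.7]{BPP}. For general spin systems in dimension at least two, these conditions are available only at high temperature. For the spin-fermion model they require exponentially decaying form factors. We know of no later general improvement. The recent work reviewed in \cite{BBJPP} concerns entropy production, that is, $\al$ proportional to $\be$.

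This leaves open whether \eqref{eq:intro} can fail where $\cb$ is finite, and what can be said of an arbitrary bounded interaction. We give three answers.

\emph{No ultraviolet condition is needed after an arbitrarily small dressing} (Theorem~\ref{thm:main}). The dynamics depends only on $H=H_1+H_2+V$, and the way the energy near the contact is shared among the three terms is partly a convention. We keep $H$ and replace $H_j$ by $RH_jR^*$, for an explicit unitary $R$ as close to the identity as we wish. The law of the heats changes arbitrarily little in total variation, uniformly in time. The symmetry \eqref{eq:intro} then holds for every bounded $V$, at all temperatures and for all $\theta\in\rr$, except possibly on the boundary of the domain of the generating function. Under the assumptions of \cite[Theorem 3.6]{BPP} the dressing does not change $\cb$ on the rectangle, so that theorem is a corollary.

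\emph{Without dressing, the unconditional statement is false} (Theorem~\ref{thm:sharp}). Let $\U$ be the set where $V_\al$ is bounded, and suppose that it does not contain the line spanned by $(1,1)$. Up to boundary points and two lines, $\U\cap(\be-\U)$ is exactly the set on which this regularity guarantees \eqref{eq:intro}. Elsewhere we construct systems for which $\cb$ is finite on an arbitrarily large ball and \eqref{eq:intro} fails. Even \eqref{eq:current} can fail, with the large-time limit existing. In these systems, turning on $V$ excites a level of energy of order $t$, which then controls the flow of heat for a time of order $t$.

\emph{Gradual switching has a logarithmic threshold} (Theorem~\ref{thm:ramp}). As in \cite{AGMT}, one may turn $V$ on and off over a time $\Delta_t=o(t)$. A switching profile that restores \eqref{eq:intro} inside the domain of $\cb$ for all bounded interactions exists if and only if $\Delta_t/\log t\to\infty$. The fixed switching time of \cite{AGMT} is therefore not enough.

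Several of our tools are borrowed. The generator of $R$ is that of the quasi-adiabatic continuation of Hastings and Wen \cite{HW}, used here without a spectral gap. Regularizing a cocycle by a unitary close to the identity is an idea of Kishimoto \cite{Ki}. Moving $e^{\theta H}$ through the evolution goes back to \cite{AGMT}, and the use of H\"older's inequality with convexity follows \cite[Theorem 3.7]{BPP}. For classical systems with unbounded potentials, boundary terms are known to alter fluctuation relations \cite{vZC}.

We do not address the existence or smoothness of the large-time limit in general. Our counterexamples fit the framework of \cite{BPP} but are not finite-range lattice systems. For the latter we leave open whether the undressed symmetry can fail at low temperature.

Section~\ref{sec:confined} defines the protocols in finite dimension and states the basic bounds. Section~\ref{sec:multi} contains the theorems and Section~\ref{sec:examples} applies them to models. The bounds are proved in Section~\ref{sec:proofs}, and the counterexamples are built in the appendix.

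\section{Confined systems: protocols and basic bounds}\label{sec:confined}

\subsection{Setup: heat statistics of a unitary evolution}

Following \cite{BPP}, a \emph{confined multisystem} consists of a finite-dimensional Hilbert space, commuting self-adjoint operators $\E=(H_1,\dots,H_\ell)$ with $\ell\ge2$, a self-adjoint operator $V$, and a state. We take the multi-thermal state $\rho=Z^{-1}e^{-\be\cdot\E}$, with $\be\in(0,\infty)^\ell$. The system is \emph{time-reversal invariant} if $V$ and the $H_j$ are real in some orthonormal basis. It is \emph{of product form} if the Hilbert space is a tensor product of $\ell$ factors and $H_j$ acts on the $j$-th one.

\medskip\noindent\textbf{Notation:} We set $H_0=\sum_jH_j$, $H=H_0+V$, $\one=(1,\dots,1)$ and
\[
X_\al=e^{\frac12\al\cdot\E}Xe^{-\frac12\al\cdot\E},\qquad \tau_r^z(X)=e^{iz(H_0+rV)}Xe^{-iz(H_0+rV)}.
\]
We write $[0,\be]=\{s\be:0\le s\le1\}$ for the segment and $\B=\prod_j[0,\beta_j]$ for the box. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms.

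\medskip
Let $P_{\bm e}$ be the joint spectral projections of $\E$. If the evolution between the measurements is a unitary $U$, the heat vector $\Q$ has the law
\begin{equation}\label{eq:law}
\pp(\Q\in\Lambda)=\|\Pi_\Lambda(U\rho^{1/2})\|_2^2,\qquad \Pi_\Lambda(X)=\sum_{\bm e'-\bm e\in\Lambda}P_{\bm e'}XP_{\bm e}.
\end{equation}
Multiplying $U$ by $e^{itH_0}$ does not change this law. Since $\Pi_\Lambda$ is an orthogonal projection and $U\rho^{1/2}$ a unit vector in the Hilbert--Schmidt space, two unitaries $U,U'$ give probabilities differing by at most $\|U-U'\|$. If the system is time-reversal invariant and $U$ is a symmetric matrix in the real basis, transposition gives
\begin{equation}\label{eq:FR}
\pp(\Q=-\bm q)=e^{-\be\cdot\bm q}\,\pp(\Q=\bm q).
\end{equation}
For $\al\in\rr^\ell$ we have $\mathbb E(e^{-\al\cdot\Q})=N_\al(U)^2$, where $N_\al$ is the Hilbert norm
\[
N_\al(X)=\|X_{-\al}\,\rho^{1/2}\|_2=Z^{-1/2}\big\|e^{-\frac12\al\cdot\E}Xe^{-\frac12(\be-\al)\cdot\E}\big\|_2 .
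\]
These two expressions show respectively that
\begin{equation}\label{eq:N}
N_{\al+\ga}(X)=N_\al(X_{-\ga}),\qquad N_\al(AXB)\le\|A_{-\al}\|\,N_\al(X)\,\|B_{\be-\al}\|.
\end{equation}

\subsection{Setup: sudden, dressed and gradual protocols}

The \emph{sudden protocol} is that of \cite{BPP}, namely $U=e^{-itH}$. We denote its law and generating function by $\pp_t$ and $\chi_t$.

Fix $\delta>0$. Let $g$ be the centered Gaussian density of variance $\delta^2$, and $w(u)=\operatorname{sgn}(u)\int_{|u|}^\infty g$. Define self-adjoint operators $G_r$ and unitaries $R_r$, for $0\le r\le1$, by
\begin{equation}\label{eq:flow}
G_r=\int_\rr w(u)\,\tau_r^u(V)\,du,\qquad \partial_rR_r=iG_rR_r,\qquad R_0=1.
\end{equation}
The unitary $R=R_1$ does not depend on $t$ or $\be$. The \emph{dressed protocol} is the sudden protocol for the same $H$, with reservoir Hamiltonians $RH_jR^*$ and their multi-thermal state $R\rho R^*$. Equivalently, it is \eqref{eq:law} with
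\[
U=R^*e^{-itH}R=e^{-it(H_0+V^\sharp)},\qquad V^\sharp=R^*HR-H_0.
\]
We mark its law and generating function with a superscript $\sharp$.

A \emph{profile with switching time} $\Delta\le t/2$ is a measurable $f:\rr\to[0,1]$ that vanishes outside $[0,t]$, equals $1$ on $[\Delta,t-\Delta]$, and satisfies $f(t-s)=f(s)$. In the \emph{gradual protocol}, marked with a superscript $f$, $U$ is the propagator of $H_0+f(s)V$ from $0$ to $t$.

For $t\ge2$ and $\Delta>0$ we single out one profile. Let $A=\Delta/(4\log t)$, let $\varphi$ be the probability density proportional to $\exp(-\cosh(s/A))$, and let $\tilde\varphi$ be this density conditioned on $|s|\le\Delta/2$. Set
\begin{equation}\label{eq:profile}
f=\tilde\varphi*1_{[\Delta/2,\,t-\Delta/2]}.
\end{equation}

\subsection{Bounds for the three protocols}\label{sec:bounds}

The statements of this subsection are proved in Section~\ref{sec:proofs}.

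\begin{definition}
A norm $\nn\cdot$ on operators is \emph{admissible} if it is submultiplicative, $\nn1=1$, and $\nn{\tau_0^u(X)}=\nn X$ for all real $u$.
\end{definition}

\begin{lemma}\label{lem:norms}
The norm $X\mapsto\|X_{-\ga}\|$ is admissible and dominates $N_\al$ for $\al\in\ga+[0,\be]$. For a system of product form, the projective norm
\[
\|X\|_\pi=\inf\Big\{\sum_k\prod_j\|A_{k,j}\|\ :\ X=\sum_kA_{k,1}\otimes\dots\otimes A_{k,\ell}\Big\}
\]
is admissible and dominates $N_\al$ for $\al\in\B$.
\end{lemma}

The norm of $e^{-\theta H/2}e^{\theta H_0/2}$ cannot be bounded in terms of $\theta$ and $\|V\|$. Our key estimate is that it can once $R$ is inserted in the middle.

\begin{proposition}\label{prop:R}
One has $\|R-1\|\le\delta\|V\|$ and $\|V^\sharp\|\le\|V\|$, and $R$ is real if the system is time-reversal invariant. Let $R(\theta)=e^{-\theta H/2}Re^{\theta H_0/2}$. For all $\theta\in\rr$ and $v\ge0$ there is a finite constant $K=K(\delta,\theta,v)$ such that, for every system and every admissible norm with $\nn V\le v$,
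\[
\nn{R(\theta)}\le K,\qquad\nn{R(\theta)^{-1}}\le K.
\]
\end{proposition}

\begin{proposition}\label{prop:chi}
Let $t\ge0$, $\theta\in\rr$ and $K=K(\delta,\theta,v)$.
\begin{enumerate}
\item If $\|V\|\le v$ and $\al\in[0,\be]$, then $\chi_t^\sharp(\al+\theta\one)\le K^4$.
\item If an admissible norm dominates $N_\al$ and $\nn V\le v$, then $\chi_t(\al)$ and $\chi_t^f(\al)$ are at most $e^{2vt}$, and $\chi_t^\sharp(\al+\theta\one)\le K^4e^{2vt}$.
\item If $\|V_\al\|\le v$ and $\|V_{\be-\al}\|\le v$, then $K^{-4}\chi_t(\al)\le\chi_t^\sharp(\al+\theta\one)\le K^4\chi_t(\al)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:ramp}
There is a universal constant $c$ such that, for the profile \eqref{eq:profile} and all $x>0$,
\[
\pp_t^f\big(|\Q\cdot\one|>x\big)\le4\exp\Big(-\frac{\Delta}{2\log t}\big(x-c\|V\|\big)\Big)+c\,\|V\|^2t^2e^{-t^2}.
\]
\end{proposition}

\section{Multi-reservoir systems: the translation symmetry}\label{sec:multi}

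\subsection{Setup: thermodynamic and large-time limits}

A \emph{multi-reservoir system} is a sequence of confined multisystems, indexed by $L$, with the same $\ell$ and $\be$. We always suppose that the interaction is bounded:
\[
v_0=\sup_L\|V^{(L)}\|<\infty.
\]
We also always make the basic assumption of \cite{BPP}, for each protocol under discussion.
\begin{quote}\textbf{Assumption TL}: for every $t$, the law of $\Q$ converges weakly as $L\to\infty$.\end{quote}
The next assumption is optional. It involves neither the $H_j$ nor the temperatures, and it holds for local couplings (Section~\ref{sec:examples}).
\begin{quote}\textbf{Assumption P}: the systems are of product form and $\sup_L\|V^{(L)}\|_\pi<\infty$.\end{quote}

From now on $\pp_t$ is the limit law, $\chi_t(\al)\in(0,\infty]$ is its Laplace transform, and
\[
\cb(\al)=\limsup_{t\to\infty}\frac1t\log\chi_t(\al),\qquad\dom\cb=\{\al:\cb(\al)<\infty\}.
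\]
The following standard facts apply to all three protocols. First, $\chi_t(\al)\le\liminf_L\chi_t^{(L)}(\al)$, so upper bounds pass to the limit. Second, by uniform integrability,
\begin{equation}\label{eq:UI}
\chi_t^{(L)}(\al)\to\chi_t(\al)\quad\text{if }\sup_L\chi_t^{(L)}(p\al)<\infty\text{ for some }p>1.
\end{equation}
Third, $\dom\cb$ is a convex set containing $0$, on which $\cb$ is convex. If it is a neighborhood of $0$, then $\cb>-\infty$ everywhere. Last, under time-reversal invariance the three evolutions are symmetric matrices. Relation \eqref{eq:FR} passes to the limit on compactly supported test functions, so
\begin{equation}\label{eq:ES}
\chi_t(\al)=\chi_t(\be-\al)\qquad(\al\in\rr^\ell).
\end{equation}

We record the ultraviolet regularity of the interaction in the set
\[
\U=\{\al\in\rr^\ell:\ \sup\nolimits_L\|V_\al^{(L)}\|<\infty\}.
\]
It is symmetric because $V_\al^*=V_{-\al}$, and convex by the three lines theorem. It may be reduced to $\{0\}$. We write $\ri$ for the relative interior. If a convex set contains $0$ and has $\al$ in its relative interior, then it contains $p\al$ for some $p>1$.

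\subsection{The symmetry for an arbitrary bounded interaction}

\begin{theorem}\label{thm:main}
Consider any multi-reservoir system and any $\delta>0$.
\begin{enumerate}
\item For every $t$ and every Borel set $\Lambda$, $|\pp_t^\sharp(\Lambda)-\pp_t(\Lambda)|\le2\delta v_0$. Moreover $\sup_t\chi_t^\sharp(\al)<\infty$ for every $\al\in[0,\be]+\rr\one$.
\item For every $\al\in\rr^\ell$ that is not on the relative boundary of $\dom\cb^\sharp$,
\begin{equation}\label{eq:main}
\cb^\sharp(\al+\theta\one)=\cb^\sharp(\al)\qquad\text{for all }\theta\in\rr.
\end{equation}
\item At every point of $\U+[0,\be]+\rr\one$, one has $\cb^\sharp<\infty$ and \eqref{eq:main} holds. Under \textup{\textbf{P}} the same is true on
\[
\B+\rr\one=\{\al:\ \alpha_j-\alpha_k\le\beta_j\text{ for all }j,k\},
\]
which is a neighborhood of $[0,\be]+\rr\one$.
\item $\cb^\sharp=\cb$ on $(\ri\U)\cap(\be-\U)$.
\end{enumerate}
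\end{theorem}

\begin{proof}
(i) We have $\|R^*e^{-itH}R-e^{-itH}\|\le2\|R-1\|\le2\delta v_0$, and bounds in total variation survive weak limits. The second claim is Proposition~\ref{prop:chi}(i).

(ii) Let $\al\in\ri\dom\cb^\sharp$. Take $p>1$ with $p\al\in\dom\cb^\sharp$, and let $q$ be the conjugate exponent. H\"older's inequality gives
\[
\chi_t^\sharp(\al+\theta\one)\le\chi_t^\sharp(p\al)^{1/p}\,\chi_t^\sharp(q\theta\one)^{1/q}.
\]
By (i), $\cb^\sharp(\al+\theta\one)\le\cb^\sharp(p\al)/p$ for all $\theta$. A convex function that is bounded above on $\rr$ is constant, so \eqref{eq:main} holds. It follows that the closure of $\dom\cb^\sharp$ is invariant under translation by $\rr\one$. Outside this closure both sides of \eqref{eq:main} are therefore $+\infty$.

(iii) Let $\al\in\U+[0,\be]$, or let $\al\in\B$ if \textbf{P} holds. Lemma~\ref{lem:norms} and Proposition~\ref{prop:chi}(ii) give $\cb^\sharp(\al+\theta\one)\le2v$, with $v$ independent of $\theta$. We conclude by convexity as before.

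(iv) Apply Proposition~\ref{prop:chi}(iii) with $\theta=0$. Since $p\al\in\U$ for some $p>1$, Proposition~\ref{prop:chi}(ii) and \eqref{eq:UI} let us take $L\to\infty$ in both generating functions.
\end{proof}

By (i), the rate function $-\inf_\al(\al\cdot\bm s+\cb^\sharp(\al))$ is infinite unless $\bm s\cdot\one=0$. For two time-reversal invariant reservoirs, (iii) and \eqref{eq:ES} give \eqref{eq:current} for $\cb^\sharp$ and all $x$ between $0$ and $\beta_1-\beta_2$. Under \textbf{P} they give it for all $x\in[-\beta_2,\beta_1]$.

Parts (iii) and (iv) have an immediate consequence for the sudden protocol.

\begin{corollary}\label{cor:sudden}
If $\al$ and $\al+\theta\one$ belong to $(\ri\U)\cap(\be-\U)$, then $\cb(\al+\theta\one)=\cb(\al)$.
\end{corollary}

\begin{remark}
This contains the translation symmetry of \cite[Theorem 3.6]{BPP}. Indeed, let
\[
\mathcal R=\{\al+\theta\one:\ \al\cdot\one=0,\ \max\nolimits_j|\alpha_j|<\alpha_0,\ |\theta|\le\theta_0\}.
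\]
Their assumption $\mathrm B_\be(\alpha_0,\theta_0)$ implies $\pm\be+\mathcal R\subset\U$. Hence $\mathcal R\subset\be-\U$, and by convexity $\U$ contains $\mathcal R+\{s\be:|s|\le1\}$, a neighborhood of $\mathcal R$. The range in Corollary~\ref{cor:sudden} can also be extracted from the proof of \cite[Proposition 2.7]{BPP}. What we add for the sudden protocol is its optimality.
\end{remark}

\subsection{The optimal range for the sudden protocol}

If $\rr\one\subset\U$, then $\sup_t\chi_t(\theta\one)<\infty$ for all $\theta$ by \cite{BJPPP}, and the proof of Theorem~\ref{thm:main}(ii) applies to $\cb$ itself. In every other case Corollary~\ref{cor:sudden} is sharp, in the following sense.

\begin{theorem}\label{thm:sharp}
Let $\be\in(0,\infty)^\ell$, and let $\C\subset\rr^\ell$ be a nonempty closed symmetric convex set that does not contain the line $\rr\one$. Let
\[
\ba\notin\C\cap(\be-\C),\qquad\ba\notin\rr\one\cup(\be+\rr\one),
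\]
and let $\mathcal O$ be any open ball centered at $\ba$. There is a time-reversal invariant multi-reservoir system of product form, satisfying \textup{\textbf{TL}}, with the following properties.
\begin{enumerate}
\item $\C\subset\U$, and $\cb$ is finite on $\mathcal O$.
\item There are $c>0$ and a sign such that $\cb(\ba+\theta\one)\ge\cb(\ba)+c|\theta|$ for all $\theta$ of that sign with $\ba+\theta\one\in\mathcal O$.
\item If $\ba\notin[0,\be]+\rr\one$, then $\lim_{t\to\infty}t^{-1}\log\chi_t$ exists on $\mathcal O$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:sharp}, where we also obtain a violation of \eqref{eq:current}. By \eqref{eq:ES}, the two excluded lines carry only the law of the total heat $\Q\cdot\one$, which is the subject of \cite{BJPPP,BPR}.

\subsection{The minimal switching time}

Let $\Delta_t\ge0$ satisfy $\Delta_t=o(t)$. A \emph{switching scheme} assigns to each large $t$ a profile $f_t$ with switching time $\Delta_t$. We call it \emph{conservative} if, for every multi-reservoir system with the given $\ell$ and $\be$,
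\[
\cb^f(\al+\theta\one)=\cb^f(\al)\qquad\text{whenever }\al,\ \al+\theta\one\in\ri\dom\cb^f.
\]
Under \textbf{P}, this set of parameters contains the interior of $\B$, by Proposition~\ref{prop:chi}(ii).

\begin{theorem}\label{thm:ramp}
A conservative scheme exists if and only if $\Delta_t/\log t\to\infty$. In that case \eqref{eq:profile} defines one, and for every multi-reservoir system and every $\epsilon>0$,
\begin{equation}\label{eq:super}
\lim_{t\to\infty}\frac1t\log\pp_t^f\big(|\Q\cdot\one|>\epsilon t\big)=-\infty.
\end{equation}
\end{theorem}

\begin{proof}
Necessity is proved in Appendix~\ref{app:ramp}. Suppose that $\Delta_t/\log t\to\infty$. The event in Proposition~\ref{prop:ramp} is open, so the bound survives the weak limit and gives \eqref{eq:super}. Let $\al'=\al+\theta\one$, and take $p>1$ with $p\al'\in\dom\cb^f$. Splitting on this event and using H\"older's inequality,
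\[
\chi_t^f(\al')\le e^{|\theta|\epsilon t}\chi_t^f(\al)+\chi_t^f(p\al')^{1/p}\,\pp_t^f\big(|\Q\cdot\one|>\epsilon t\big)^{1-1/p}.
\]
Hence $\cb^f(\al')\le\cb^f(\al)+|\theta|\epsilon$. Let $\epsilon\to0$ and exchange $\al$ and $\al'$.
\end{proof}

\subsection{Linear response}

The argument of \cite{AGMT} and \cite[Section 3.4]{BPP} now applies to the dressed system without an ultraviolet condition. Let $\E$ and $V$ be independent of the temperatures and time-reversal invariant. Let $F(\bm\zeta,\al)$ be the value of $\cb^\sharp(\al)$ at $\be=\beta_{\rm eq}\one+\bm\zeta$. Under \textbf{P} it is finite near $(0,0)$, for every $\beta_{\rm eq}>0$.

\begin{corollary}
Assume \textup{\textbf{P}}, and that near $(0,0)$ the function $F$ exists as a limit and is $C^2$. Then the transport coefficients $L_{jk}=-\partial_{\zeta_j}\partial_{\alpha_k}F(0,0)$ satisfy $2L_{jk}=\partial_{\alpha_j}\partial_{\alpha_k}F(0,0)$. In particular $L_{jk}=L_{kj}$.
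\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}(iii) and \eqref{eq:ES} give $F(\bm\zeta,\al)=F(\bm\zeta,\bm\zeta-\al)$ near $(0,0)$. Apply $\partial_{\zeta_j}\partial_{\alpha_k}$.
\end{proof}

If $2\delta v_0<1$ and $\Q/t$ converges in probability to a constant under both $\pp_t$ and $\pp_t^\sharp$, the two constants agree by Theorem~\ref{thm:main}(i). The $L_{jk}$ are then also the transport coefficients of the undressed system.

\section{Examples}\label{sec:examples}

The series used in Section~\ref{sec:proofs} expand $e^{itH_0}U$, for each protocol, in integrals of products of operators $\tau_0^u(V)$. They converge absolutely and uniformly in $L$. By dominated convergence and L\'evy's theorem, \textbf{TL} therefore holds for all three protocols if the free correlations $\tr(\rho V_{i\al_1}\cdots V_{i\al_n})$ converge, as $L\to\infty$, to continuous functions of $\al_1,\dots,\al_n\in\rr^\ell$. This is so in the first two models below, under the convergence assumptions of \cite[Sections 4.1 and 4.2]{BPP}.

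\subsection{Quantum spin systems}

The reservoirs are the parts of a partition of $\mathbb Z^d$, and $V=\sum_xJ(x)S_x$. Here $\sum_x|J(x)|<\infty$, and the $S_x$ are translates of one operator acting on $2d+1$ sites. Expanding this operator in products of matrix units bounds $\|S_x\|_\pi$ uniformly in $x$. So \textbf{P} holds, and $\cb^\sharp$ is finite and translation invariant on $\B+\rr\one$, in every dimension and at all temperatures.

\subsection{Spin-fermion model}

A spin in the state $\frac12\mathrm{id}$ is coupled to free Fermi gases through field operators with form factors $v_j$. Attach the spin to the first tensor factor and count its Hamiltonian as part of $V$. Then $V$ is a sum of $\ell+1$ product operators, whose norms are bounded in terms of the $\|v_j\|$. So \textbf{P} holds for arbitrary square-integrable form factors and any coupling strength.

\subsection{Quasi-free fermions}

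The heavy-tailed example quoted in \cite[Remark 3.9]{BPP} is quasi-free. For such systems, however, the sudden protocol itself has the symmetry on $\B$, with no ultraviolet or scattering assumption.

\begin{proposition}
On a fermionic Fock space, let $H_j=d\Gamma(h_j)$ with commuting $h_j\ge0$, and let $V=d\Gamma(b)$ with $\sup_L\|b\|_1\le v$. If $\al$ and $\al+\theta\one$ belong to $\B$, then for all $t\ge0$
\[
|\log\chi_t(\al+\theta\one)-\log\chi_t(\al)|\le2v|\theta|.
\]
\end{proposition}

\begin{proof}
First fix $L$, and take $\theta>0$. Put $\bm h=(h_1,\dots,h_\ell)$, $h_0=\sum_jh_j$, $u=e^{-it(h_0+b)}$, and $\Phi(A,B)=\log\det(1+uAu^*B)$ for $A,B\ge0$. The map $X\mapsto\log\det(1+X)$ is $1$-Lipschitz in trace norm on positive operators. So $\Phi$ is $\|B\|$-Lipschitz in $A$ and $\|A\|$-Lipschitz in $B$.

Take the contractions $A=e^{-(\be-\al-\theta\one)\cdot\bm h}$, $B=e^{-\al\cdot\bm h}$ and $x_0=e^{-\theta h_0/2}$. Since $\tr\Gamma(X)=\det(1+X)$,
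\[
\log\big(Z\chi_t(\al+\theta\one)\big)=\Phi(A,x_0Bx_0),\qquad\log\big(Z\chi_t(\al)\big)=\Phi(x_0Ax_0,B).
\]
The right sides become equal if $x_0$ is replaced by $x=e^{-\theta(h_0+b)/2}$, which commutes with $u$. We have $\|x\|\le e^{\theta v/2}$ and, by Duhamel's formula, $\|x-x_0\|_1\le\frac12\theta ve^{\theta v/2}$. So the two quantities differ by at most $2\theta ve^{\theta v}$. Subdividing the segment removes the factor $e^{\theta v}$.

Comparing $u$ with $e^{-ith_0}$ in the same way gives $\log\chi_t^{(L)}\le2vt$ on $\B$. By \eqref{eq:UI}, the claim passes to the limit on $r\B$ for $r<1$. Finally $\chi_t(r\al)\to\chi_t(\al)$ as $r\uparrow1$, by dominated convergence.
\end{proof}

\section{Proofs of the bounds of Section~\ref{sec:bounds}}\label{sec:proofs}

\subsection{Norm inequalities}

\begin{proof}[Proof of Lemma~\ref{lem:norms}]
The map $X\mapsto X_{-\ga}$ is an algebra automorphism commuting with $\tau_0^u$, so the first norm is admissible. The second is admissible because $e^{iuH_0}$ is a tensor product of unitaries. For $s\in[0,1]$, H\"older's inequality for Schatten norms gives
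\[
N_{s\be}(X)=\|\rho^{s/2}X\rho^{(1-s)/2}\|_2\le\|X\|.
\]
With \eqref{eq:N} this is the first domination. Applying it in the $j$-th factor with $s=\alpha_j/\beta_j$ gives $N_\al(\bigotimes_jA_j)\le\prod_j\|A_j\|$ for $\al\in\B$, hence the second.
\end{proof}

Let $\nn V\le v$ for an admissible norm. The Dyson expansion shows that $e^{iu(H_0+rV)}e^{-iuH_0}$ and its inverse have norm at most $e^{v|u|}$ for $0\le r\le1$. Therefore
\begin{equation}\label{eq:dyson}
\nn{\tau_r^u(V)}\le v\,e^{2v|u|}\qquad(u\in\rr).
\end{equation}
Likewise $\nn{e^{itH_0}U}\le e^{vt}$ for the sudden and gradual evolutions $U$.

\subsection{The dressed protocol}

\begin{proof}[Proof of Proposition~\ref{prop:R}]
Since $\int|w|=\int|u|g(u)\,du\le\delta$, we have $\|G_r\|\le\delta\|V\|$, and so $\|R-1\|\le\delta\|V\|$. In the real case, complex conjugation sends $\tau_r^u(V)$ to $\tau_r^{-u}(V)$. As $w$ is odd, $iG_r$ is real, and so is $R$.

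Write $H(r)=H_0+rV$. The function $w$ jumps by $1$ at the origin and has derivative $-g$ elsewhere. Integration by parts gives
\begin{equation}\label{eq:homological}
V+i[H(r),G_r]=\int g(u)\,\tau_r^u(V)\,du=:\overline V_r .
\end{equation}
Hence $\partial_r(R_r^*H(r)R_r)=R_r^*\overline V_rR_r$, which gives $\|V^\sharp\|\le\|V\|$.

For complex $z$, let $M_r=e^{izH(r)}R_re^{-izH_0}$. Then $M_0=1$, and Duhamel's formula gives
\[
\partial_rM_r=iG_r(z)M_r,\qquad G_r(z)=\int_0^z\tau_r^\zeta(V)\,d\zeta+\tau_r^z(G_r).
\]
By \eqref{eq:homological},
\[
\partial_zG_r(z)=\tau_r^z(\overline V_r)=\int g(u-z)\,\tau_r^u(V)\,du .
\]
The last equality is a change of variable for real $z$, and both sides are entire. Only real times now appear in the evolution of $V$. Take $z=i\theta/2$, so that $M_1=R(\theta)$. From $G_r(0)=G_r$, $|g(u-iy)|=e^{y^2/2\delta^2}g(u)$ and \eqref{eq:dyson}, we obtain
\[
\nn{G_r(i\theta/2)}\le v\int\Big(|w(u)|+\tfrac12|\theta|e^{\theta^2/8\delta^2}g(u)\Big)e^{2v|u|}\,du=:\log K.
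\]
The integral is finite because $g$ and $w$ have Gaussian decay. Gronwall's inequality, applied to $M_r$ and to $M_r^{-1}$, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chi}]
Since $e^{\theta H/2}$ commutes with $e^{-itH}$, the first identity in \eqref{eq:N} gives
\begin{equation}\label{eq:identity}
\chi_t^\sharp(\al+\theta\one)=N_\al\big(R(\theta)^{-1}e^{-itH}R(\theta)\big)^2 .
\end{equation}
For (i), bound $N_\al$ by the operator norm. For (ii), the sudden and gradual cases follow from $\nn{e^{itH_0}U}\le e^{vt}$. In the dressed case, multiply the operator in \eqref{eq:identity} on the left by $e^{itH_0}$. This does not change $N_\al$, and
\[
\nn{\tau_0^t(R(\theta)^{-1})\,e^{itH_0}e^{-itH}\,R(\theta)}\le K^2e^{vt}.
\]
For (iii), use Proposition~\ref{prop:R} with the norms $\|X_{-\al}\|$ and $\|X_{\be-\al}\|$. The inequality in \eqref{eq:N} then gives the upper bound. Applied to $e^{-itH}=R(\theta)\big[R(\theta)^{-1}e^{-itH}R(\theta)\big]R(\theta)^{-1}$, it gives the lower bound.
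\end{proof}

\subsection{The gradual protocol}

\begin{proof}[Proof of Proposition~\ref{prop:ramp}]
For complex $F\in L^1(\rr)$, let $S[F]=S(+\infty)$, where $iS'(s)=F(s)\tau_0^s(V)S(s)$ and $S(-\infty)=1$. Thus $S[f]=e^{itH_0}U$. Differentiating $\|S(s)\psi\|^2$, and using Duhamel's formula, we get respectively
\[
\|S[F]\|\le e^{\|V\|\,\|\im F\|_{L^1}},\qquad\|S[f]-S[F]\|\le\|V\|\,\|f-F\|_{L^1}\quad(F\text{ real}).
\]
Take $F=\varphi*1_{[\Delta/2,\,t-\Delta/2]}$. Since $\Delta/2A=2\log t$ and $\cosh(2\log t)\ge t^2/2$, the mass of $\varphi$ outside $[-\Delta/2,\Delta/2]$ is $O(e^{-t^2/2})$. Hence
\[
\|f-F\|_{L^1}\le t\,\|\tilde\varphi-\varphi\|_{L^1}=O(te^{-t^2/2}),
\]
with universal constants.

Since $|e^{-\cosh(x+iy)}|=e^{-\cosh x\cos y}$, the map $z\mapsto F(\cdot-z)\in L^1$ is analytic for $|\im z|<\pi A/2$. The identity $\tau_0^z(S[F])=S[F(\cdot-z)]$, clear for real $z$, thus holds in this strip. The derivative $F'$ is the difference of two translates of $\varphi$, so $\|F'(\cdot+iy)\|_{L^1}\le c$ for $|y|\le A$, with $c$ universal. As $F$ is real on $\rr$, we get $\|\im F(\cdot\pm iA)\|_{L^1}\le cA$. Consequently
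\[
N_{\pm2A\one}(S[F])\le\|\tau_0^{\pm iA}(S[F])\|\le e^{cA\|V\|}.
\]
For $\Lambda=\{|\bm q\cdot\one|>x\}$, Markov's inequality gives $\|\Pi_\Lambda(S[F]\rho^{1/2})\|_2^2\le2e^{-2A(x-c\|V\|)}$. We conclude, enlarging $c$ if necessary, from
\[
\pp_t^f(\Lambda)\le2\|\Pi_\Lambda(S[F]\rho^{1/2})\|_2^2+2\|S[f]-S[F]\|^2.\qedhere
\]
\end{proof}

\appendix
\section{Construction of the counterexamples}

\subsection{Slow heat channels}

We first build interactions $W_n$ whose generating function has a larger exponential rate at a time of order $n$ than at much later times.

\begin{lemma}\label{lem:channel}
Let $\ba\notin\rr\one\cup(\be+\rr\one)$. There are real reservoirs of product form, and real interactions $W_n$, $0\le n\le L$, such that $\sup_{n,L}\|(W_n)_\al\|<\infty$ for every $\al$, with the following property. Let $X_n(t,\al)$ be the generating function of the sudden protocol for $W_n$, in the limit $L\to\infty$. There are constants $\lambda<\mu$, $0<u_0<u_+$ and $C$ such that
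\begin{equation}\label{eq:channel}
X_n(t,\ba)\le Ce^{\lambda t}\quad(t\ge u_+n),\qquad X_n(u_0n,\ba)\ge C^{-1}e^{\mu u_0n}.
\end{equation}
\end{lemma}

Taking $\nu$ independent copies of this \emph{channel} multiplies $\lambda$ and $\mu$ by $\nu$, and leaves $u_0,u_+$ unchanged. Also, the bounds on $(W_n)_\al$ allow us to apply Proposition~\ref{prop:chi}(iii) at $(\al,\theta)$ and at $(\al+\theta\one,0)$. With \eqref{eq:UI} this gives, uniformly in $n$ and $t$,
\begin{equation}\label{eq:compare}
C_{\al,\theta}^{-1}\,X_n(t,\al)\le X_n(t,\al+\theta\one)\le C_{\al,\theta}\,X_n(t,\al).
\end{equation}

\begin{proof}
\emph{Case 1: $\ba\notin[0,\be]+\rr\one$.} By separation there is $\et$ with $\et\cdot\one=0$ and $\ba\cdot\et>\max(0,\be\cdot\et)$. A \emph{cell} consists of one qubit in each reservoir, with energies $0$ and $\eta_j$. The exchange operator
\[
\xi=|1\cdots1\rangle\langle0\cdots0|+|0\cdots0\rangle\langle1\cdots1|
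\]
commutes with $H_0$. The generating function of $e^{-iu\xi}$ is $1+p(\al)\sin^2u$, where
\[
p(\al)=\frac{(1-e^{-\al\cdot\et})(e^{(\al-\be)\cdot\et}-1)}{\prod_j(1+e^{-\beta_j\eta_j})}>-1,\qquad p(\ba)>0.
\]
Let $W_0=0$, and let $W_n$ be the average of $\xi$ over $n$ cells. Then
\begin{equation}\label{eq:explicit}
X_n(t,\al)=\big(1+p(\al)\sin^2(t/n)\big)^n .
\end{equation}
We take $u_0=\pi/2$, $u_+=\pi$, $\lambda=\pi^{-1}\log(1+p(\ba))$ and $\mu=2\lambda$.

\emph{Case 2: $\ba\in s\be+\rr\one$ with $0<s<1$.} Then $\be\notin\rr\one$, say $\beta_1\ne\beta_2$. A cell of order $n$ is an XX spin chain on $\{-L+1,\dots,L\}$. By the Jordan--Wigner transformation it is a free Fermi gas, whose one-particle Hamiltonian we take to be $\omega+h/n$, with $h$ the adjacency matrix. The two halves of the chain belong to reservoirs $1$ and $2$. The interaction is the hopping term between them, of norm $1/n$. We fix $\omega$ so large that the intervals $\beta_j[\omega-2,\omega+2]$, $j=1,2$, are disjoint.

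Let $W_n$ be the sum of the interactions of $n$ cells of order $n$, and $W_0=W_1$. The one-particle energies are bounded by $\omega+2$, so $(W_n)_\al$ is bounded uniformly in $n$ and $L$. By \eqref{eq:compare} we may assume $\ba=s\be$. Put $u=t/n$.

For one cell, \eqref{eq:law} gives $\pp(\Q\ne0)\le\|e^{itH_0}e^{-itH}-1\|^2\le u^2$. So the lower bound in \eqref{eq:channel} holds for any $u_0<1$, with $\mu=u_0^{-1}\log(1-u_0^2)$. This tends to $0$ with $u_0$. It remains to prove the upper bound with $u_+=1$ and some $\lambda<0$.

Let $T=T_1\oplus T_2$ be the Fermi--Dirac one-particle density of a cell, and $T'=e^{-iuh}Te^{iuh}$. The spectra of $T_1$ and $T_2$ are at distance at least some $d>0$, independent of $n$ and $L$. Consider the isometries $I=\binom{\sqrt T}{\sqrt{1-T}}$ and $I'=\binom{\sqrt{T'}}{\sqrt{1-T'}}$. From $\rho=\det(1-T)\,\Gamma(T/(1-T))$ and $\tr\Gamma(X)=\det(1+X)$, the generating function of the cell at $\be/2$ is
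\[
\tr\big(\rho^{1/2}e^{-itH}\rho^{1/2}e^{itH}\big)=\det(I^*I').
\]
Since $II^*$ and $I'I'^*$ are projections of equal rank, with upper left blocks $T$ and $T'$,
\[
|\det(I^*I')|^2=\det\big(1-I'^*(1-II^*)I'\big)\le e^{-\frac12\|II^*-I'I'^*\|_2^2}\le e^{-\frac12\|T-T'\|_2^2}.
\]
Expanding in eigenbases of $T_1$ and $T_2$ shows that $\|T-T'\|_2=\|[T,e^{-iuh}]\|_2$ is at least $d$ times the Hilbert--Schmidt norm of the part of $e^{-iuh}$ connecting the two halves. By Fatou's lemma,
\[
\liminf_{L\to\infty}\|T-T'\|_2^2\ge d^2\sum_{k\in\mathbb Z}|k|\,|c_k|^2,
\]
where the $c_k$ are the Fourier coefficients of $x\mapsto e^{-2iu\cos x}$. Parseval's identity gives $\sum k^2|c_k|^2=2u^2$ and $\sum k^4|c_k|^2=6u^4+2u^2$. For $u\ge1$, H\"older's inequality then gives
\[
\sum|k|\,|c_k|^2\ge(2u^2)^{3/2}(8u^4)^{-1/2}=u.
\]
Thus $X_n(t,\be/2)\le e^{-d^2t/4}$ for $t\ge n\ge1$. Now $\log X_n(t,s\be)$ is convex in $s$ and vanishes at $s=0$ and $s=1$. So we may take $\lambda=-\frac12d^2\min(s,1-s)$. The case $n=0$ follows from the case $n=1$ by enlarging $C$.
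\end{proof}

In both cases the free correlations of the $W_n$, including mixed ones, converge to continuous functions as $L\to\infty$. In Case 1 they are eventually independent of $L$. In Case 2 this follows from Wick's theorem and the strong convergence of the one-particle Hamiltonians.

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

By \eqref{eq:ES} we may exchange $\ba$ and $\be-\ba$, and so assume $\be-\ba\notin\C$. We may also enlarge $\mathcal O$ so that it contains $0$. There are $\ka\in\rr^\ell$ and $\gamma>0$ with
\begin{equation}\label{eq:kappa}
\sup_{\al\in\C}|\al\cdot\ka|<\gamma<(\be-\ba)\cdot\ka,\qquad\ka\cdot\one\ne0.
\end{equation}
The inequalities come from separating $\be-\ba$ from $\C$. If $\ka\cdot\one=0$, add to $\ka$ a small multiple of a vector that separates some point of $\rr\one$ from $\C$.

\paragraph{The system.}
Take $\nu$ copies of the channel of Lemma~\ref{lem:channel}, keeping the notation $W_n,X_n,\lambda,\mu$. The integer $\nu$, another integer $M$ and a number $b>\max_j|\kappa_j|$ will be chosen below.

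Add to reservoir $j$ a tensor factor, its \emph{register}, with levels $(n,e)$, $1\le n\le L$, $e\in\{0,1\}$, of energy $n(b+e\kappa_j)$. In reservoir $1$ the level $(n,e)$ is degenerate, with a \emph{clock} label $x\in\{0,\dots,Mn\}$. The partition function of the registers has a finite limit as $L\to\infty$. Let $|n,e,x\rangle$ be the state in which all registers are at level $(n,e)$ and the clock reads $x$. Let $\mathcal S_n$ be the span of these states for a given $n$. Let $P_n$ project onto the span of the $|n,1,x\rangle$, and put $P_0=1-\sum_{n\ge1}P_n$.

On the range of $P_n$, $n\ge1$, view the clock as a spin $Mn/2$, with $x=0$ an extremal eigenvector of the third spin component. Let $J_n$ be $2/(u_+n)$ times the first component, extended by zero, and let $J_0=0$. Then $J_n$ is real and commutes with $\E$, and
\[
\|J_n\|=M/u_+,\qquad\langle n,1,0|e^{-itJ_n}|n,1,0\rangle=\cos^{Mn}\big(t/(u_+n)\big).
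\]
Let $O$ rotate each plane spanned by $|n,0,0\rangle$ and $|n,1,0\rangle$ by the acute angle with sine $s_n=e^{-\gamma n/2}$, and act as the identity on the complement of these planes. Define
\[
H=O\Big(H_0+\sum_{n\ge0}\big(J_n\otimes1+P_n\otimes W_n\big)\Big)O^*,\qquad V=H-H_0.
\]
This system is real and of product form. The sum over $n$ is block diagonal, and stays uniformly bounded after conjugation by $e^{\al\cdot\E/2}$ for each $\al$. On the $n$-th plane, $(O^{\pm1}-1)_\al$ and $[O,H_0]_\al$ have norm at most $Cne^{-n(\gamma-|\al\cdot\ka|)/2}$. Hence $\U\supset\{|\al\cdot\ka|<\gamma\}\supset\C$. In particular $V$ is uniformly bounded.

The spaces $\mathcal S_n$ and the complement of their sum, tensored with the channel, are invariant under $H$ and $\E$. So $\pp_t^{(L)}$ is a mixture of laws, with weights converging in $\ell^1$. Each of these laws converges weakly, by the Dyson expansion and the convergence of the free correlations. Thus \textbf{TL} holds.

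\paragraph{The generating function.}
Let $Y_n$ be the evolution of the channel with interaction $W_n$, and $H_{\rm reg}$ the total energy of the registers. Then
\[
e^{-itH}=\sum_{n\ge0}A_n\otimes Y_n,\qquad A_n=Oe^{-it(H_{\rm reg}+J_n)}P_nO^* .
\]
Put $B=b\,\be\cdot\one$. In $N_\al(A_n)^2$, the squared modulus of an entry from $(n,e)$ to $(n,e')$ has a weight proportional to
\[
\exp\big(-n[B+e'\al\cdot\ka+e(\be-\al)\cdot\ka]\big).
\]
For $n\ge1$ the operator $A_n$ is supported in $\mathcal S_n$. Summing the squared moduli of its entries over the clock labels gives
\begin{itemize}[itemsep=0pt]
\item a number between $(1-s_n^2)^2$ and $Mn+1$, if $e=e'=1$;
\item a number between $s_n^2(1-s_n^2)$ and $s_n^2$, for each choice $e\ne e'$;
\item the number $s_n^4\cos^{2Mn}(t/(u_+n))$, if $e=e'=0$.
\end{itemize}
Define
\begin{align*}
m(\al)&=B+\min\{\be\cdot\ka,\ \gamma+\al\cdot\ka,\ \gamma+(\be-\al)\cdot\ka\},\\
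m(\al,u)&=\min\{m(\al),\ B+2\gamma-2M\log|\cos(u/u_+)|\}.
\end{align*}
Then, with $C$ independent of $n$, $t$ and $L$,
\begin{equation}\label{eq:An}
C^{-1}e^{-n\,m(\al,t/n)}\le N_\al(A_n)^2\le Cn\,e^{-n\,m(\al,t/n)}.
\end{equation}

Choose $b$ so large that $B\ge1$ and $m(\al)\ge1$ on $\mathcal O$. The operator $A_0$ is a contraction, and it is diagonal apart from entries of modulus at most $s_n$ in the rotated planes. So $N_\al(A_0)\le C$ on $\mathcal O$. The norm $N_\al$ is multiplicative on tensor products, and the terms with $n\ge1$ are mutually orthogonal. Hence, for $\al\in\mathcal O$,
\begin{equation}\label{eq:Sigma}
\big|\chi_t(\al)^{1/2}-\Sigma_t(\al)^{1/2}\big|\le CX_0(t,\al)^{1/2},\qquad\Sigma_t(\al)=\sum_{n\ge1}N_\al(A_n)^2X_n(t,\al).
\end{equation}
This holds first at finite $L$. There $X_n(t,\al)\le e^{c(\al)t}$, with $c(\al)=2\sup_{n,L}\|(W_n)_\al\|$, so $\chi_t^{(L)}(\al)\le Ce^{c(\al)t}$ on the open set $\mathcal O$. By \eqref{eq:UI} and dominated convergence, \eqref{eq:Sigma} passes to the limit. The same bound shows that $\cb$ is finite on $\mathcal O$, which proves (i).

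\paragraph{Failure of the symmetry.}
Choose successively $\nu$, a number $u_-\in(0,u_0)$, and $M$, so that
\[
\mu-\frac{m(\ba)}{u_0}>\lambda,\qquad c(\ba)-\frac1{2u_-}\le\lambda,\qquad m(\ba,u)=m(\ba)\ \text{ for }u\in[u_-,u_+].
\]
By \eqref{eq:channel} and \eqref{eq:An}, both $X_0(t,\ba)$ and the part of $\Sigma_t(\ba)$ with $n\le t/u_+$ are $O(e^{\lambda t})$. The part with $n\ge t/u_-$ is at most $Ce^{c(\ba)t-t/(2u_-)}$, which is also $O(e^{\lambda t})$. At $t=u_0n$, the $n$-th term alone is at least a constant times $e^{(\mu-m(\ba)/u_0)t}$. Therefore
\begin{equation}\label{eq:window}
\cb(\ba)=\limsup_{t\to\infty}\frac1t\log\sum_{t/u_+\le n\le t/u_-}e^{-n\,m(\ba)}X_n(t,\ba)\ >\ \lambda .
\end{equation}

By \eqref{eq:kappa}, $\gamma+\ba\cdot\ka<\be\cdot\ka$. So the minimum defining $m(\ba)$ is attained by one of its last two terms. For all $\theta$ of a suitable sign we thus have
\[
m(\ba+\theta\one)\le m(\ba)-|\theta|\,|\ka\cdot\one|.
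\]
Now use \eqref{eq:compare} and \eqref{eq:An}, keeping only the terms that appear in \eqref{eq:window}. This gives
\[
\limsup_{t\to\infty}\frac1t\log\Sigma_t(\ba+\theta\one)\ge\cb(\ba)+\frac{|\ka\cdot\one|}{u_+}\,|\theta| .
\]
Since $X_0(t,\ba+\theta\one)=O(e^{\lambda t})$, the error in \eqref{eq:Sigma} is negligible, and (ii) follows.

\paragraph{Existence of the limit.}
In Case 1 of Lemma~\ref{lem:channel} we have $X_0=1$. Also $V$ vanishes on the complement of the $\mathcal S_n$, which has positive probability, so $\chi_t$ is bounded below. By \eqref{eq:Sigma}, $\chi_t$ and $1+\Sigma_t$ agree up to bounded factors. The function
\[
\psi(u)=\nu\log\big(1+p(\al)\sin^2u\big)-m(\al,u)
\]
is bounded and continuous on $[0,\infty)$, and $\psi(0)\le-1$. By \eqref{eq:explicit} and \eqref{eq:An}, the $n$-th term of $\Sigma_t$ is $e^{n\psi(t/n)}$ up to a factor between $C^{-1}$ and $Cn$. The terms with $t/n$ small have a bounded sum, and only $O(t)$ terms remain. Every $u>0$ is a limit of ratios $t/n$ as $t\to\infty$. Hence
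\[
\lim_{t\to\infty}\frac1t\log\chi_t(\al)=\max\Big\{0,\ \sup_{u>0}\frac{\psi(u)}u\Big\},
\]
which proves (iii).\qed

\begin{remark}
Let $\ell=2$, $\C=\{|\alpha_1|\le\gamma_0\}$ with $\gamma_0\ge0$, and $\ba=(a_1,\beta_2)$ with $a_1<-\gamma_0$. We are in Case 1, we may take $\ka=(1,0)$, and the suitable sign of $\theta$ is negative. Take $\mathcal O$ large, $\theta=-\beta_2$ and $x=a_1-\beta_2$. With \eqref{eq:ES} we get
\[
\cb(x,0)>\cb(\ba)=\cb(\beta_1-\beta_2-x,0).
\]
So \eqref{eq:current} fails, although both sides exist as finite limits.
\end{remark}

\subsection{Proof of necessity in Theorem~\ref{thm:ramp}}\label{app:ramp}

We use a quantitative form of the Paley--Wiener obstruction to exponential decay of a Fourier transform. Write $\hat f(\omega)=\int f(s)e^{-i\omega s}ds$.

\begin{lemma}\label{lem:fourier}
Let $c\ge1$ and $\sigma=\pi c+1$, and let $t$ be large enough. If a measurable $f:\rr\to[0,1]$ vanishes outside $[0,t]$ and equals $1$ on $[c\log t,c\log t+2]$, then $|\hat f(\omega)|\ge e^{-\sigma\omega}$ for some $\omega\in[\log t,t]$.
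\end{lemma}

\begin{proof}
Suppose not. Put $h=\pi c$ and consider the entire function
\[
F(z)=\frac1{2\pi}\int\hat f(\omega)e^{-\sigma\omega^2/t+i\omega z}\,d\omega=\sqrt{\frac t{4\pi\sigma}}\int f(s)e^{-t(z-s)^2/4\sigma}\,ds .
\]
Split the first integral at $|\omega|=\log t$ and $|\omega|=t$, and use $|\hat f|\le t$ outside the middle range. This gives $|F|\le t^{h+2}$ in the strip $|\im z|\le h$. The second integral gives $|F(-2h+iy)|\le e^{-3h^2t/4\sigma}$ for $|y|\le h$. By the maximum principle for subharmonic functions bounded above in the half-strip $x\ge-2h$, $|y|\le h$,
\[
\log|F(x+iy)|\le(h+2)\log t-\frac{3h^2t}{4\sigma}\,e^{-\pi(x+2h)/2h}\cos\frac{\pi y}{2h}.
\]
At $x=c\log t+1$, $y=0$, the subtracted term is a positive constant times $\sqrt t$, so $F(x)\to0$ as $t\to\infty$. But the second integral shows that $F(x)\to1$. Both limits are uniform in $f$, which is a contradiction.
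\end{proof}

Suppose that $\Delta_t/\log t\not\to\infty$, and fix any scheme $(f_t)$. Along a sequence of times tending to infinity, $\Delta_t\le c\log t$ for some $c\ge1$. After passing to a subsequence, we index these times as $t_n$, where $n=\lfloor2t_n/\pi\rfloor$ runs through an infinite set of large integers. Let $\omega_n$ be given by Lemma~\ref{lem:fourier} for $f_{t_n}$, and set
\[
k_n=\lceil t_n/\omega_n\rceil,\qquad\epsilon_n=e^{-(\sigma+3)\omega_n},\qquad\theta_0=4\sigma+8.
\]
Then $t_n\le k_n\omega_n\le4n$ and $k_n\epsilon_n\le1$.

Take $\nu$ copies of the channel of Case 1, with $\et=(1,-1,0,\dots,0)$ and $\ba=(0,-\beta_1,0,\dots,0)$. Choose $\nu$ so that
\[
B:=\nu\log(1+p(\ba))+1>4\theta_0 .
\]
Add to reservoir $1$ a register with states $|n\rangle$, $n\le L$, of energy $Bn/\beta_1$. For each such $n$, add to it also $k_n$ qubits with energy gap $\omega_n$. Let $D_n$ be the sum of the flip operators of these $k_n$ qubits, and put
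\[
V=\sum_n|n\rangle\langle n|\otimes(W_n+\epsilon_nD_n).
\]
This interaction is real and uniformly bounded. Given $n$, the law of $\Q$ does not depend on $L\ge n$, so \textbf{TL} holds. Since $W_n$ commutes with $H_0$,
\[
\chi_t^f(\al)=Z^{-1}\sum_ne^{-Bn}\big(1+p(\al)\sin^2(T_t/n)\big)^{\nu n}\,y_n(t,\alpha_1)^{k_n}.
\]
Here $Z=\sum_ne^{-Bn}$, $T_t=\int f_t=t+o(t)$, and $y_n$ is the generating function of one qubit.

We have $y_n\le e^{|\alpha_1|\omega_n}$ and $n\sin^2(T_t/n)\le t$. So $\cb^f$ is finite on the open set $\{|\alpha_1|<B/4\}$, which contains $\ba$ and $\ba-\theta_0\one$. Since $y_n(t,0)=1$, the choice of $B$ makes $\chi_t^f(\ba)$ bounded in $t$. Hence $\cb^f(\ba)\le0$.

At $t=t_n$, the first-order Dyson expansion bounds the modulus of the flip amplitude of a qubit from below by
\[
\epsilon_n|\hat f_{t_n}(\omega_n)|-\tfrac12(\epsilon_nt_n)^2\ge\tfrac12\epsilon_ne^{-\sigma\omega_n},
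\]
where we used $t_n\le e^{\omega_n}$. The qubit starts in its ground state with probability at least $\frac12$. Thus, for large $n$,
\[
y_n(t_n,-\theta_0)\ge\tfrac18\epsilon_n^2e^{(\theta_0-2\sigma)\omega_n}=\tfrac18e^{2\omega_n}\ge e^{\omega_n}.
\]
Moreover $p(\ba-\theta_0\one)=p(\ba)$ and $T_{t_n}/n\to\pi/2$. Keeping only the $n$-th term gives $\chi_{t_n}^f(\ba-\theta_0\one)\ge e^{t_n-n-o(n)}$. Therefore
\[
\cb^f(\ba-\theta_0\one)\ge1-\frac2\pi>0\ge\cb^f(\ba),
\]
and the scheme is not conservative.\qed

\end{document}
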